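# A Scan-Independent Bound from Electroweak Precision Observables in the CMSSM, mGMSB and mAMSB

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive an analytic lower bound on the $\chi^2$ function used to compare the CMSSM, mGMSB and mAMSB with precision data. It follows from an inequality for $\mathcal D=\delta M_W/M_W+\delta\sin^2\theta_{\rm eff}$, where $\delta$ is the shift from the Standard Model. We work at one loop and at leading order in the inverse superpartner masses, including vertex and box diagrams. For $\tan\beta\ge5$ and $M_1\ge M_2/2>0$ we prove that $\mathcal D$ exceeds its third-generation sfermion part by an explicit sum of inverse squared masses. The only negative terms in this sum are small and come from right-handed sfermions. We also prove a sharp lower bound on the stop–sbottom contribution to $\Delta\rho$, valid to all orders in left–right mixing. Unless a right-handed sfermion is exceptionally light, $\mathcal D$ is therefore positive. Squark limits obtained from it then survive minimization over all other parameters.

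## 1 Introduction

The minimal supersymmetric Standard Model (MSSM) is usually confronted with data through scenarios that have few parameters. The best known are the constrained MSSM (CMSSM), minimal gauge mediation (mGMSB) and minimal anomaly mediation (mAMSB). Heinemeyer, Miao, Su and Weiglein [1] compared the three with a $\chi^2$ function built from electroweak precision observables (EWPO) and $B$-physics observables. From about $10^5$ random points per scenario they found very similar predictions for $M_W$ and $\sin^2\theta_{\rm eff}$. They also found that future measurements would constrain all three scenarios in a similar way.

Later fits and scans include the Higgs mass and LHC searches [2]. They too sample a finite region, so they cannot exclude narrow regions in which different superpartners cancel.

The one-loop corrections themselves are known in full [3], as is the complete matching onto dimension-six operators [4]. Much less is known about their signs. The closest work is that of Marandella, Schappacher and Strumia [5]. They computed the oblique parameters $\hat S,\hat T,W,Y$ and showed that $W,Y>0$, while $\hat S$ and $\hat T$ take both signs. Their analytic treatment omits vertex and box diagrams, which are of the same order. Correlations between $M_W$ and $\sin^2\theta_{\rm eff}$ have been mapped numerically for charginos and neutralinos [6]. The projections for future colliders in Refs. [7–10] treat selected sectors separately, and Ref. [10] uses the positivity of $W$ to argue that its chargino limits are robust.

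Here we identify a combination of the two measured observables whose sign can be controlled with all sectors present at once, including the non-oblique diagrams. To our knowledge no such inequality has been given before. It yields a bound on $\chi^2$ that needs no scan and no upper limits on the parameters. We do not perform a new global fit. The remaining observables of Ref. [1] enter only as non-negative terms of $\chi^2$.

Section 2 specifies the spectra, and Section 3 derives the loop corrections in the form we need. The inequalities are proved in Section 4 and applied to future measurements in Section 5. Section 6 concludes.

## 2 The SUSY-breaking scenarios

We take real, flavor-diagonal soft parameters and neglect the Yukawa couplings of the first two generations. These generations have common doublet masses $m_Q$, $m_L$ and a common right-handed slepton mass $m_E$. The third generation is arbitrary.

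With $s,c$ the sine and cosine of the weak mixing angle, we set $t=s^2/c^2=3/10$. The gaugino masses are then related at one loop as follows.

- **CMSSM and mGMSB:** $M_1/M_2=5t/3=1/2$.
- **mAMSB:** $M_1/M_2=11t=3.3$.

We cover all three, for either sign of $\mu$, by assuming only

$$M_1\ge M_2/2>0,\qquad \tan\beta\ge5. \tag{1}$$

For $\sigma=\sin2\beta$ and $\gamma=-\cos2\beta$ this gives $\sigma\le5/13$ and $0.85<\gamma^2\le1$.

All statements refer to one-loop order and to first order in $M_W^2/M_{\rm SUSY}^2$, with $M_A$ counted among the heavy masses. The sfermion contributions to $\Delta\rho$ will be treated without expansion.

Loop integrals run over $x=p^2\in(0,\infty)$, where $p$ is the Euclidean momentum. We use

$$\kappa=\frac{g^2M_W^2}{16\pi^2},\quad a_i=\frac1{x+M_i^2},\quad a_h=\frac1{x+\mu^2},\quad u_i=xa_i,\quad z=xa_h .$$

With $D_i=z\mu^2+(1-z)M_i^2$ one has $a_ia_h\,dx=dz/D_i$ and $u_i=z\mu^2/D_i$. Integrals over $z$ run from 0 to 1 unless indicated. Since $[(1-z)/D_i]'=-\mu^2/D_i^2$, integration by parts gives, for any polynomial $Q(z)$,

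$$\int\frac{dz}{D_i}\,Q\,u_i=\int\frac{dz}{D_i}\,(1-z)(zQ)'. \tag{2}$$

## 3 The precision observables

### 3.1 The $W$ mass and the effective mixing angle

Shifts are taken relative to the Standard Model (SM) at equal $\alpha$, $G_F$, $M_Z$, $m_t$ and $M_h$. Let $\delta_G$ be the relative vertex and box correction to muon decay. Let $\delta_{L,R}$ be the vertex corrections to the electron couplings $T_3-Qs^2$ at the $Z$ pole. In terms of the oblique parameters of Ref. [11],

$$\frac{2\,\delta M_W}{M_W}=\frac{c^2\hat T-2s^2\hat S+s^2(W+Y-\delta_G)}{c^2-s^2},$$

$$\delta\sin^2\theta_{\rm eff}=s^2\,\frac{\hat S-c^2\hat T-s^2W-c^2(Y-\delta_G)}{c^2-s^2}+2s^2\delta_L+(1-2s^2)\delta_R .$$

The parameter $\hat S$ cancels in $\mathcal D=\delta M_W/M_W+\delta\sin^2\theta_{\rm eff}$:

$$\frac{2\mathcal D}{s^2}=\frac{\hat T}t+W-Y+\delta_G+4\delta_L+\frac{2(1-t)}t\,\delta_R. \tag{3}$$

From Ref. [5] we take the following contributions to $(W-Y)/\kappa$, where $N$ is the number of colors.

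- A scalar doublet of mass $m$ and hypercharge $Y_f$ gives $N(1-4tY_f^2)/(60m^2)$. This includes the heavy Higgs doublet.
- A right-handed sfermion of mass $m$ and charge $Q_f$ gives $-tNQ_f^2/(30m^2)$.
- Winos and higgsinos give $4/(15M_2^2)+2(1-t)/(15\mu^2)$.

The heavy Higgs doublet also gives $\hat T/\kappa=[1-(1+t)\sigma^2]/(12M_A^2)$ [5].

### 3.2 Sfermion contributions to $\hat T$

Consider a doublet whose up-type eigenstates have squared masses $U_i$ and left-handed fractions $\omega_i$. For the down-type states write $U'_j$ and $\omega'_j$. Its contribution to $\hat T=\Delta\rho$ is [12]

$$\Delta\rho=\frac{NG_F}{8\sqrt2\pi^2}\Big[\sum_{ij}\omega_i\omega_j'F(U_i,U'_j)-\omega_1\omega_2F(U_1,U_2)-\omega'_1\omega'_2F(U'_1,U'_2)\Big],$$

$$F(a,b)=a+b-\frac{2ab}{a-b}\ln\frac ab=\int dx\,x^2\Big(\frac1{x+a}-\frac1{x+b}\Big)^2 .$$

Under the integral the last two terms subtract the two variances, which leaves a perfect square:

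$$\Delta\rho=\frac{NG_F}{8\sqrt2\pi^2}\int dx\,x^2\Big(\sum_i\frac{\omega_i}{x+U_i}-\sum_j\frac{\omega'_j}{x+U'_j}\Big)^2. \tag{4}$$

A doublet of the first two generations gives $\hat T/\kappa=N\gamma^2/(12m^2)$.

### 3.3 Chargino and neutralino contributions to $\hat T$

For Weyl fermions with real symmetric mass matrix $\mathcal M$, write $\mathcal G=(\mathcal M-ip)^{-1}=\mathsf b+ip\,\mathsf a$. A constant vector field $A$ coupled through a generator $T$ acquires the term $\frac12\Pi_TA^2$, where

$$\Pi_T=-\frac1{16\pi^2}\int x\,dx\;{\rm Tr}\big[x\,T\mathsf aT\mathsf a-2\,T^{\sf T}\mathsf bT\mathsf b\big]. \tag{5}$$

Then $\hat T=g^2(\Pi_{T_1}-\Pi_{T_3})/M_W^2$. Define

$$r_i=\frac1{M_i-ip},\qquad r_\pm=r_2\pm tr_1,\qquad \eta=a_h(\sigma\mu+ip),$$

$$w_u=\mu c_\beta+ips_\beta,\qquad w_d=-\mu s_\beta-ipc_\beta .$$

In units $M_W=1$, and with $k,l\in\{u,d\}$ labeling the higgsinos, the neutralino propagator is

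$$\mathcal G_{33}=r_2+r_2^2\eta+r_2^2\eta^2r_+,\quad \mathcal G_{3k}=r_2a_hw_k(1+\eta r_+),\quad \mathcal G_{kl}=\mathcal G^{(0)}_{kl}+r_+a_h^2w_kw_l$$

to the required order. Up to signs, the leading chargino mixing terms are those at $t=0$, multiplied by $\sqrt2$ in the mixed block and by 2 in the higgsino block.

Put $(X,X')=\frac12{\rm Re}(3\bar XX'+XX')$. In the difference of the $T_1$ and $T_3$ traces, the bino appears in the wino, mixed and higgsino blocks through

$$2t\,(r_2,\,r_1r_2^2\eta^2)+2t\,a_h^2\sum_k(r_2w_k,\,r_1r_2\eta w_k)$$

$$+\,a_h^4\Big\{\tfrac12\sum_k({\rm Re}\,r_+w_k^2)^2+\tfrac12({\rm Im}\,r_+w_uw_d)^2-\tfrac14\sum_k({\rm Im}\,r_-w_k^2)^2-({\rm Re}\,r_-w_uw_d)^2\Big\}.$$

We use $\sum|w_k|^2=1/a_h$ and $a_h^2\sum w_k^2=\dot\eta$, where the dot means $d/d(ip)$. The coefficient of $t^2$ is $\gamma^2a_1a_h^2[\frac12-\frac12z(1-z)-\frac34u_1]$, and we reduce it with Eq. (2). The $t^0$ term is Eq. (6b) of Ref. [5], which we write as an integral. Altogether,

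$$\frac{\hat T}\kappa=\frac{\gamma^2}2\int\frac{p_2\,dz}{D_2}+t\,T_{12}+\frac{t^2\gamma^2}2\int\frac{p_1\,dz}{D_1}, \tag{6}$$

with $p_2=z(6-6z-z^2)$, $p_1=z(2-2z-z^2)$ and

$$T_{12}=-\int x\,dx\;{\rm Re}\;r_1\big[r_2(r_2\eta+\dot\eta/2)^2+3\bar r_2(r_2\eta+a_h/2)^2\big].$$

The combination $r_2^3\eta^2+r_2^2\eta\dot\eta$ is the derivative of $\frac12r_2^2\eta^2$. Integrating it by parts gives

$$T_{12}=\int x\,dx\Big\{{\rm Re}\big[\tfrac12(r_1r_2\eta)^2-\tfrac14r_1r_2\dot\eta^2\big]+\tfrac34a_1a_2a_h^2(x-M_1M_2+2\sigma^2\mu^2)\Big\}.$$

Finally we set $r_1r_2=Re^{i\phi}$, with modulus $R=\sqrt{a_1a_2}$, and $\xi=\sigma\mu/p$:

$$\begin{aligned}T_{12}=\int x\,dx\,a_h^2\Big\{&-R\cos\phi\,\big[1-(1+\sigma^2)z(1-z)\big]\\&+\sigma R\sin\phi\;p\mu a_h(1-2z)\\&+xR^2\big[\tfrac12-\cos^2\phi-\xi\sin2\phi+\xi^2(1+\cos^2\phi)\big]\Big\}.\end{aligned} \tag{7}$$

As a check, $M_1=M_2=\mu$ gives $T_{12}=(11+2\sigma+11\sigma^2)/(60\mu^2)$. At $\tan\beta=1$ this reproduces Eq. (20) of Ref. [8].

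### 3.4 Vertex and box corrections

**Vertices at zero momentum.** Consider a coupling $y\,\varphi^\dagger\ell\lambda$ of a lepton $\ell$ to a gaugino $\lambda$ and a slepton $\varphi$ of mass $m$. Put $G=1/(x+m^2)$, and let $T_\ell=T_\varphi-T_\lambda$ denote the values of $T_3$.

All diagrams carry the factor $(|y|^2/16\pi^2)\int x\,dx\,G$. The lepton wave function contributes $E=(\frac x2\mathsf a^2+\mathsf b^2)_{\lambda\lambda}$. Attaching $W^3$ to the scalar gives $T_\varphi E$, and attaching it to the fermion gives $-(\frac x2\mathsf aT_3\mathsf a-\mathsf bT_3\mathsf b)_{\lambda\lambda}$. Subtracting $T_\ell E$ leaves a sum over higgsinos:

$$\delta T_\ell=-\frac{|y|^2}{16\pi^2}\int x\,dx\,G\sum_k\Big[\frac x2\mathsf a_{\lambda k}^2(T_k-T_\lambda)-\mathsf b_{\lambda k}^2(T_k+T_\lambda)\Big].$$

Let $e_u=\frac x2(M_is_\beta+\mu c_\beta)^2+(M_i\mu s_\beta-xc_\beta)^2$, and define $e_d$ by $s_\beta\leftrightarrow c_\beta$. For $\lambda=\tilde W^+,\tilde W^-,\tilde W^3,\tilde B$ the sum equals $M_W^2a_i^2a_h^2$ times

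$$-e_u,\qquad e_d,\qquad \tfrac12(e_d-e_u),\qquad \tfrac t2(e_d-e_u).$$

The corresponding values of $|y|^2/g^2$ are $1,1,\frac12,\frac t2$ for doublet leptons. For the right-handed electron the bino has $|y|^2/g^2=2t$.

At dimension six, $SU(2)$ invariance makes the relative shift of the $W$ vertex equal to $\delta T_\nu-\delta T_e$. Hence $\delta_G+4\delta_L$ contains only $2(\delta T_\nu+\delta T_e)$, in which the wino–bino interference cancels. Also $\delta_R=-\delta T_{e^c}$.

Since $a_ia_h(e_d-e_u)=\frac\gamma2(3u_i+z-2)$, these vertices add to Eq. (3) the amount

$$\kappa\gamma\big[-3H(M_2,m_L)-t^2H(M_1,m_L)+2t(1-t)H(M_1,m_E)\big], \tag{8}$$

$$H(M_i,m)=\frac12\int dx\,xG\,a_ia_h(3u_i+z-2). \tag{9}$$

**Momentum dependence.** At momentum transfer $q^2$ the coupling changes further by $(|y|^2q^2/16\pi^2)(Q_sf_s+Q_ff_f)$. Here $Q_s$ and $Q_f$ are the $Z$ charges carried by the scalar and fermion lines. The standard charge-radius functions [13] are

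$$f_s(M,m)=\frac16\int\frac{z^3\,dz}{zm^2+(1-z)M^2},\qquad f_f(M,m)=\frac16\int\frac{(1-z)^2(2+z)\,dz}{zm^2+(1-z)M^2}.$$

In the charged-wino loop $Q_s=\frac12$ and $Q_f=-c^2$. In the neutral loops the scalar carries the whole charge. At $q^2=M_Z^2$ the contribution to Eq. (3) is

$$\kappa\big[(1+3t)f_s(M_2,m_L)-4f_f(M_2,m_L)-t(1-t)f_s(M_1,m_L)+4t(1-t)f_s(M_1,m_E)\big]. \tag{10}$$

**Boxes.** After a Fierz transformation, slepton exchange couples gauginos $A,B$ to the vector field $\sum_\ell G\,\ell^\dagger\Gamma^B\Gamma^A\bar\sigma_\mu\ell$, with $\Gamma^a=gT^a$ and $\Gamma^0=-g'/2$. We insert this field in Eq. (5), keep the isotriplet electron–muon term and divide by the tree coefficient $-g^2/M_W^2$. With $m=m_L$,

$$\delta_G^{\rm box}=\frac\kappa2\int x\,dx\,G^2\big[a_2^2(x+2M_2^2)+t\,a_1a_2(x-2M_1M_2)\big]. \tag{11}$$

## 4 Bounds for the CMSSM, mGMSB and mAMSB

Let $\Delta\rho_{\tilde q}$ and $\Delta\rho_{\tilde\tau}$ be the stop–sbottom and sneutrino–stau contributions (4).

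**Theorem 1.** Under the assumptions of Section 2,

$$\mathcal D\ \ge\ \mathcal D_{\min}\equiv\frac{c^2}2\big(\Delta\rho_{\tilde q}+\Delta\rho_{\tilde\tau}\big)+\frac{\alpha M_W^2}{8\pi}\,\mathcal B, \tag{12}$$

$$\mathcal B=\frac{0.06}{M_2^2}+\frac{0.01}{\mu^2}+\frac{0.08}{m_L^2}+\frac{0.23}{M_A^2}+\frac{1.5}{m_Q^2}-\sum_f\frac{N_fQ_f^2}{100\,m_{\tilde f_R}^2}-\frac\epsilon{m_E^2}.$$

The sum runs over the nine charged fermions. One may take $\epsilon=0$ if $M_1\le\max(|\mu|,\sqrt2\,m_E)$, and $\epsilon=0.06$ in all cases.

**Theorem 2.** Let $m_{\max}$ be the largest of the four stop and sbottom masses, and let $d=m_t^2-m_b^2+M_W^2\cos2\beta$. For arbitrary mixing angles and $\tan\beta$, the one-loop correction obeys

$$\Delta\rho_{\tilde q}\ \ge\ \frac{G_F\,d^2}{40\sqrt2\,\pi^2\,m_{\max}^2}. \tag{13}$$

The constant is the best possible.

The sign of $\mathcal B$ can be read off any spectrum. For example, $\mathcal B>0$ whenever $\epsilon=0$, $m_E\ge m_L/2$, $m_{\tilde\tau_R}\ge m_Q/10$, and all right-handed squarks are heavier than $m_Q/3$. No condition on the trilinear couplings or on $\mu\tan\beta$ is needed.

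### 4.1 An integral inequality

**Lemma.** Let $D=zA+(1-z)B$ with $A,B>0$.

(a) If $P\ge0$ on $[z_0,z_2]$ and $V=\int_{z_0}^{z_2}P\,dz/(1-z)>0$, then

$$\int_{z_0}^1\frac{P\,dz}D\ge-\frac1{4VA}\int_{z_2}^1P^2dz .$$

(b) If $P\ge0$ on $[z_1,z_0]$, $C\ge0$ and $V=C+\int_{z_1}^{z_0}P\,dz/z>0$, then

$$\frac CA+\int_0^{z_0}\frac{P\,dz}D\ge-\frac1{4VB}\int_0^{z_1}P^2dz .$$

*Proof.* The function $(1-z)/D=A\int_z^1dz'/D(z')^2$ is decreasing. The integral over $[z_0,z_2]$ is therefore at least $VA\int_{z_2}^1dz/D^2$. On $[z_2,1]$ we use $VA/D^2+P/D\ge-P^2/(4VA)$, which proves (a). For (b), argue in the same way with the increasing function $z/D=B\int_0^zdz'/D(z')^2$, whose maximum is $1/A$. ∎

### 4.2 Proof of Theorem 1

We bound Eq. (3) term by term, in units of $\kappa$.

**Step 1: scalars, $W$ and $Y$.** The third-generation doublets contribute positively to $W-Y$, and we drop these terms. Their $\hat T$ gives the first term of Eq. (12). Since $\gamma^2\ge0.85$, the other terms of Sections 3.1 and 3.2 sum to at least

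$$\frac4{15M_2^2}+\frac7{75\mu^2}+\frac{0.495}{m_L^2}+\frac{0.23}{M_A^2}+\frac{1.5}{m_Q^2}-\sum_f\frac{N_fQ_f^2}{100\,m_{\tilde f_R}^2}. \tag{14}$$

**Step 2: left-handed vertices.** The derivative of $x^2a_i^3a_h$ with respect to $x$ is $xa_i^3a_h(2-3u_i-z)$. Integrating Eq. (9) by parts, with $v=G/a_i$, gives

$$H(M_i,m)=\frac12\int dx\,x^2a_i^3a_h\,v(2-v)\ \le\ \frac12\int dx\,x^2a_i^3a_h . \tag{15}$$

The upper bound does not depend on the slepton mass. For the wino, Feynman parametrization turns it into

$$3H(M_2,m_L)\le\frac32\int\frac{(1-z)^2dz}{D_2}.$$

For the bino, Eq. (1) gives $a_1/a_2\le4/(1+3u_2)$. The function $64u/(1+3u)^3$ has its maximum $256/81$ at $u=1/6$. With Eq. (2),

$$t^2H(M_1,m_L)\le0.15\int\frac{u_2\,dz}{D_2}=0.15\int\frac{(1-z)\,dz}{D_2}.$$

**Step 3: the right-handed vertex.** If $M_1^2\le2m_E^2$, then $v\le2$ and Eq. (15) gives $H(M_1,m_E)\ge0$.

Suppose instead that $M_1\le|\mu|$. In Eq. (9) the factor $3u_1+z-2$ changes sign once, from negative to positive, while $xG$ increases. Replacing $xG$ by its value at the zero therefore lowers the integral. By Eq. (2) the result is a positive multiple of $\int(1-2z)\,dz/D_1$. This is non-negative because $1/D_1$ is non-increasing.

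In general, put $w=1-u_1$. Use $G\le1/m_E^2$, and $z(3w-1-z)\le(3w-1)^2/4$ in the only relevant range, $w\ge1/3$. Then

$$H(M_1,m_E)\ge-\frac1{8m_E^2}\int_{1/3}^1\frac{(3w-1)^2}w\,dw=-\frac{\ln3}{8m_E^2}.$$

In every case the last term of Eq. (8) is at least $-\epsilon/m_E^2$.

**Step 4: wino–bino interference.** We treat the three lines of Eq. (7) in turn.

For the first line, $r_1r_2$ is the average of $(\bar M-ip)^{-2}$ over $\bar M$ between $M_1$ and $M_2$. Thus $-R\cos\phi$ is the average of $\bar a(2\bar u-1)$, where barred quantities use the mass $\bar M$. By Eq. (2), this line is the average of $\int P_2\,dz/\bar D$, with

$$P_2=3z-4z^2-k\,z^2(1-z)(5-8z),\qquad k=1+\sigma^2\in[1,1.15].$$

On $[0.8,1]$ we replace $k$ by 1, which only lowers $P_2$.

For the second line we have

$$|p\mu a_h(1-2z)|=\sqrt{z(1-z)}\,|1-2z|\le\tfrac14,$$

$$R\sin\phi=a_1a_2\,p(M_1+M_2)\le a_2\,\frac{M_1+M_2}{2M_1}\le\tfrac32a_2 .$$

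This line is therefore at least $-\frac{15}{104}\int z\,dz/D_2$.

In the third line, minimizing the bracket over $\xi$ gives

$$\frac12-\frac{2\cos^2\phi}{1+\cos^2\phi}\ \ge\ \frac12-|\cos\phi| .$$

The prefactor is $x^2a_h^2R^2dx=zu_1\,dz/D_2$. We claim that

$$u_1\big(|\cos\phi|-\tfrac12\big)\le\tfrac12u_2+\tfrac1{16}.$$

Note that $\cos\phi=R(M_1M_2-x)$. If it is negative, then $|\cos\phi|\le xR\le\sqrt{u_2}$, and $\sqrt{u_2}-\frac12\le\frac12u_2$. Otherwise put $U=x/(x+M_1M_2)$. Then $\cos\phi\le1-2U$, and $u_1\le2U$ by Eq. (1). The left side, if positive, is at most $2U(\frac12-2U)\le\frac1{16}$. This proves the claim.

Using Eq. (2) and $\frac{15}{104}+\frac1{16}<0.21$, the last two lines together are at least

$$-\int\frac{z(1-z)+0.21z}{D_2}\,dz .$$

**Step 5: charge radii and boxes.** Put $D_L=zm_L^2+(1-z)M_2^2$. The wino term of Eq. (11) equals $\int z^2dz/D_L$. With the wino terms of Eq. (10) it gives $\int P_3\,dz/D_L$, where

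$$P_3=-\tfrac43+2z+z^2-0.35z^3 .$$

Wherever $xa_1a_2(2M_1M_2-x)$ is positive, it is at most $U(2-3U)\le\frac13$. The bino box is thus at least $-t/(6m_L^2)$. Moreover $0\le f_s(M,m)\le1/(18m^2)$. The bino terms of Eqs. (10) and (11) therefore sum to at least $-0.062/m_L^2$.

**Step 6: combination.** In the first term of Eq. (6) we write $\gamma^2=0.85+(\gamma^2-0.85)$. We combine the first part with the $D_2$ integrals of Steps 2 and 4. This gives $\int P_1\,dz/D_2$, with

$$\begin{aligned}P_1&=\tfrac{17}{12}p_2-\tfrac32(1-z)^2-0.15(1-z)-z(1-z)-0.21z\\&=-1.65+10.44z-9z^2-\tfrac{17}{12}z^3 .\end{aligned}$$

What remains of Eq. (6) is $\int p_2\,dz/D_2$ with a coefficient in $[0,0.25]$, and $\int p_1\,dz/D_1$ with a coefficient in $[0,0.15]$.

Table 1 applies the Lemma to each polynomial. All entries are elementary integrals, rounded in the direction that weakens the bound.

| $P$ | Part | $P\ge0$ on | $V\ge$ | Remaining interval | $\int P^2\le$ | Lower bound |
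|---|---|---|---|---|---|---|
| $P_1$ | (a) | $[0.45,0.8]$ | 0.823 | $[0.8,1]$ | 0.134 | $-0.041/\mu^2$ |
| $P_1$ | (b), $C=0$ | $[0.2,0.45]$ | 0.501 | $[0,0.2]$ | 0.156 | $-0.078/M_2^2$ |
| $P_2$ | (a) | $[0,0.8]$ | 0.431 | $[0.8,1]$ | 0.050 | $-0.030/\mu^2$ |
| $p_1$ | (a) | $[0,0.7]$ | 0.345 | $[0.7,1]$ | 0.076 | $-0.056/\mu^2$ |
| $p_2$ | (a) | $[0,0.85]$ | 1.68 | $[0.85,1]$ | 0.040 | $-0.006/\mu^2$ |
| $P_3$ | (b), $C=0.35$ | $[0.55,1]$ | 0.704 | $[0,0.55]$ | 0.351 | $-0.125/M_2^2-0.35/m_L^2$ |

*Table 1: Lower bounds on $\int P\,dz/D$. The two rows for $P_1$ cover $[0.45,1]$ and $[0,0.45]$. The bound for $P_2$ is independent of $\bar M$ and so holds for the average.*

The sign conditions follow from the endpoint values. Indeed, $P_1$ is concave, $P_3$ is increasing, and $p_{1,2}/z$ are decreasing. For $P_2$ and $z\le5/8$, the bound $z(1-z)\le\frac14$ gives $P_2/z\ge1.56-1.7z>0$. For $5/8\le z\le0.8$ one has $P_2/z\ge3-9z+13z^2-8z^3$, which decreases to $0.024$.

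Adding these bounds to Eq. (14) leaves the coefficients

$$\begin{aligned}1/M_2^2:&\quad\tfrac4{15}-0.078-0.125>0.06,\\1/\mu^2:&\quad\tfrac7{75}-0.041-0.030-0.15\times0.056-0.25\times0.006>0.01,\\1/m_L^2:&\quad0.495-0.062-0.35>0.08.\end{aligned}$$

Multiplication by $s^2\kappa/2=\alpha M_W^2/(8\pi)$ gives Eq. (12). ∎

### 4.3 Proof of Theorem 2

The left-handed diagonal entries of the stop and sbottom mass matrices differ by $d$. The bracket in Eq. (4) therefore behaves as $-d/x^2$ at large $x$. It equals $-d\,n(x)$ divided by the four factors $x+U_i$, $x+U'_j$, where $n$ is a monic quadratic.

Each factor is at most $x+m_{\max}^2$. In the variable $y=x/(x+m_{\max}^2)$, the function $q=n/(x+m_{\max}^2)^2$ is a polynomial of degree at most two with $q(1)=1$. Hence

$$\Delta\rho_{\tilde q}\ge\frac{3G_F\,d^2}{8\sqrt2\pi^2m_{\max}^2}\int_0^1y^2q(y)^2\,dy .$$

The polynomial $\psi=15(7y^2-8y+2)$ satisfies $\int_0^1y^{2+j}\psi\,dy=1$ for $j=0,1,2$. Thus $\int y^2\psi q\,dy=q(1)=1$ and $\int y^2\psi^2dy=\psi(1)=15$. The Cauchy–Schwarz inequality gives $\int y^2q^2dy\ge1/15$, which is Eq. (13).

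For sharpness, take squared soft masses $m^2$ for the doublet and $\tilde b_R$, and $(1+e)m^2$ for $\tilde t_R$. Choose the off-diagonal entries as $m_t^2X_t^2=7d\,m^2/e$ and $m_b^2X_b^2=m_t^2X_t^2-6d\,m^2$. Letting first $m\to\infty$ and then $e\to0$ gives $q\to\psi/15$ and $m_{\max}/m\to1$. ∎

### 4.4 Why both observables are needed

Theorem 1 has no analogue for $M_W$ alone. Take equal third-generation squark soft masses $m$ and equal off-diagonal entries $m_tX_t=m_bX_b=a\ll m^2$. At leading order Eq. (4) does not depend on $a$.

The parameter $\hat S$ does depend on $a$. With $\mathsf G'$ the $x$ derivative of the scalar propagator matrix and $\mathsf Y$ the hypercharge,

$$\hat S=\frac{3g^2}{48\pi^2}\int dx\,x^3\,{\rm Tr}(T_3\mathsf G'\mathsf Y\mathsf G')=\hat S\big|_{a=0}+\frac{g^2a^2}{160\pi^2m^4}.$$

For any $\lambda<1$, the combination $\delta M_W/M_W+\lambda\,\delta\sin^2\theta_{\rm eff}$ contains $\hat S$ with a negative coefficient. It becomes negative once $a/m$ is large enough. The weight $\lambda=1$ is thus the smallest for which positivity can hold without a restriction on the mixing, such as vacuum stability.

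## 5 Future sensitivities

Let $\mathcal D_{\rm exp}\pm\sigma_{\mathcal D}$ be the measured value of $\mathcal D$. We apply the Cauchy–Schwarz inequality to the $M_W$ and $\sin^2\theta_{\rm eff}$ terms of the $\chi^2$ function of Ref. [1]. All its other terms are non-negative, so Theorem 1 gives

$$\chi^2\ \ge\ \frac{\big[\max(0,\ \mathcal D_{\min}-\mathcal D_{\rm exp})\big]^2}{\sigma_{\mathcal D}^2}. \tag{16}$$

This bound has the same form in all three scenarios.

Present data do not yet probe it. Reference [14] quotes $M_W=80.3625(77)$ GeV against an indirect SM value of $80.3558(61)$ GeV. For $\sin^2\theta_{\rm eff}$ it quotes $0.23150(16)$ from LEP and SLD against $0.231494(56)$. Neglecting correlations, $\mathcal D_{\rm exp}=(0.9\pm2.1)\times10^{-4}$.

For the FCC-ee we use scenario S2 of Ref. [10]. It has relative errors of $3.2\times10^{-6}$ on $M_W$ and $7.8\times10^{-6}$ on $\sin^2\theta_{\rm eff}$. Treating these as uncorrelated total errors gives $\sigma_{\mathcal D}=3.7\times10^{-6}$. There are two consequences for spectra that obey Eq. (1) and have $\mathcal B\ge0$.

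**A negative measurement.** If $\mathcal D_{\rm exp}\le-3\sigma_{\mathcal D}$, every such spectrum has $\chi^2\ge9$. Neither a change of scenario nor a wider or finer scan could remove this tension.

**Agreement with the SM.** If $\mathcal D_{\rm exp}=0$, then $\chi^2\le9$ requires

$$\Delta\rho_{\tilde q}\le6\sigma_{\mathcal D}/c^2\approx2.9\times10^{-5},$$

whatever the values of the other parameters. As an example, take equal stop soft masses $m$, maximal mixing $X_t^2=6m^2$, negligible sbottom mixing and a running top mass of 150 GeV. At leading order Eq. (4) gives

$$\Delta\rho_{\tilde q}=\frac{3G_F}{8\sqrt2\pi^2m^2}\Big(\frac{d^2}3-d\,m_t^2+\frac65m_t^4\Big)>\frac{100\ {\rm GeV}^2}{m^2}.$$

Masses below 1.8 TeV then have $\chi^2>9$. This reach is lower than the $2\sigma$ reach of the many-observable fit in Ref. [10], which considers stops in isolation. It holds, however, when charginos, neutralinos, sleptons and heavy Higgs bosons are adjusted to produce the largest possible cancellation.

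For unrestricted mixing, Theorem 2 shows that the stop blind spot [7] can never be exact in $\Delta\rho$. The resulting limit, $m_{\max}\gtrsim0.4$ TeV, is weak. The same is true of the mass limits that follow from $\mathcal B$ alone, whose role is to exclude cancellations.

## 6 Conclusions

We have proved a lower bound on $\delta M_W/M_W+\delta\sin^2\theta_{\rm eff}$ that is common to the CMSSM, mGMSB and mAMSB. It includes vertex and box corrections and allows arbitrary third-generation mixing. Together with the sharp bound on $\Delta\rho_{\tilde q}$, it shows that this combination is strictly positive whenever $\mathcal B\ge0$. This gives a lower bound on the $\chi^2$ of Ref. [1] over an unbounded parameter domain, where that analysis and its successors relied on sampling.

The proof holds at one loop, at leading order in the inverse superpartner masses, and for $\tan\beta\ge5$. The coefficients in $\mathcal B$ are not optimal, and higher orders could change the smallest of them appreciably. The bound does not rank the three scenarios with present data, which still requires a numerical fit.
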